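\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\DD}{\mathbb D}
\newcommand{\N}{\mathcal N}
\newcommand{\V}{\mathcal V}
\renewcommand{\O}{\mathcal O}
\renewcommand{\P}{\mathcal P}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Tw}{\operatorname{Tw}}

\title[Stability conditions on K3 surfaces of Picard rank one]
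{A short proof of Bridgeland's conjecture for K3 surfaces of Picard rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14F08 (Primary); 14J28, 18G80 (Secondary)}

\begin{document}

\begin{abstract}
Bayer and Bridgeland proved that, for a K3 surface of Picard rank one, the distinguished component of the space of stability conditions is contractible and invariant under all autoequivalences. We give a short proof of this theorem. It keeps the imaginary part of the central charge fixed, and uses convexity in place of a flow and a wall-and-chamber decomposition.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be a complex projective K3 surface, $D(X)$ its bounded derived category, and $\Aut D(X)$ the group of exact $\C$-linear autoequivalences. Bridgeland \cite{Br2} conjectured a description of this group in terms of the fundamental group of a period domain, and Bayer and Bridgeland \cite{BB} proved the conjecture when $X$ has Picard rank one. The purpose of this paper is to give a simpler proof of their theorem.

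\subsection*{The action on cohomology}
The Mukai vector $v(M)$ of an object $M\in D(X)$ lies in the even lattice
\[\N(X)=\Z\oplus\NS(X)\oplus\Z,\qquad (r,D,s)^2=D^2-2rs,\]
of signature $(2,\rho(X))$, and $\chi(M,N)=-(v(M),v(N))$. Classes of square $-2$ are called \emph{roots}. Autoequivalences act by isometries on $\N(X)$, and by Hodge isometries on $H^*(X,\Z)$. The image of the latter action is the group $\Aut^+H^*(X)$ of Hodge isometries preserving the orientation of positive four-planes \cite[Corollary 3]{HMS2}. The conjecture concerns the kernel $\Aut^0D(X)$.

\subsection*{Bridgeland's conjecture}
Let $\Stab(X)$ be the manifold of numerical stability conditions $\sigma=(Z,\P)$ on $D(X)$ with the support property, and let $\Stab^\dagger(X)$ be the connected component constructed in \cite{Br2}. We regard central charges as real linear maps $\N(X)\otimes\R\to\C$. Those which have negative definite kernel and vanish on no root form an open set $P_0(X)$ with two connected components.

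\begin{thm}[{\cite[Theorem 1.1]{Br2}}]\label{cover}
The map $\pi\colon(Z,\P)\mapsto Z$ makes $\Stab^\dagger(X)$ a covering space of one component $P_0^+(X)$ of $P_0(X)$. Its group of deck transformations is the stabilizer of $\Stab^\dagger(X)$ in $\Aut^0D(X)$.
\end{thm}

The conjecture \cite[Conjecture 1.2]{Br2} asserts that $\Stab^\dagger(X)$ is simply connected and invariant under $\Aut D(X)$. Following \cite{BB}, put
\[\Stab^*(X)=\bigcup_{\Phi\in\Aut D(X)}\Phi\bigl(\Stab^\dagger(X)\bigr).\]
By Theorem \ref{cover}, each component of $\Stab^*(X)$ covers a component of $P_0(X)$.

\subsection*{Main result}
We prove the following statement, which is \cite[Theorem 1.3]{BB}.

\begin{thm}[Bayer--Bridgeland]\label{main}
If $\rho(X)=1$, then $\Stab^*(X)$ is contractible. Consequently Bridgeland's conjecture holds for $X$, and there is an exact sequence
\[1\longrightarrow\pi_1\bigl(P_0^+(X)\bigr)\longrightarrow\Aut D(X)\longrightarrow\Aut^+H^*(X)\longrightarrow1.\]
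\end{thm}

Fix a point $x\in X$. Let $W_0\subset\Stab^*(X)$ be the set where $\O_x$ is stable, and for $n\ge1$ let $W_n$ be the set where its \emph{width} $\phi^+(\O_x)-\phi^-(\O_x)$ is less than $n$. The set $W_0$ turns out to be the geometric chamber, which is contractible. So it suffices to show that each inclusion $W_n\subset W_{n+1}$ is a homotopy equivalence.

After a rotation, a point of $W_{n+1}$ satisfies $\O_x\in\P((0,n+1))$. We then vary only the real part of $Z$. This sweeps out a convex set, which we call a leaf, on which the heart is constant. On the leaf, $W_n$ is therefore defined by linear inequalities. The main step, Proposition \ref{key}, shows that these inequalities have a solution. A partition of unity selects solutions continuously, and we move to them along straight lines.

\subsection*{Relation to earlier work}
The plan of lowering the width of $\O_x$ one integer at a time is that of \cite{BB}. So is the observation that the extremal stable factors of $\O_x$ are orthogonal, and hence lie in opposite halves of the negative cone. Bayer and Bridgeland carry out the plan by describing three kinds of walls, integrating a vector field, proving a mass estimate to keep its flow away from the boundary of $P_0(X)$, and gluing the resulting retractions along the walls \cite[Sections 3--6]{BB}. None of these constructions is needed here. Their exclusion of local minima of the width is replaced by Lemma \ref{stable}, and their analysis near the boundary by Lemma \ref{hole} and a remark about a plane triangle.

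The leaves are the fibres of Li's real reduction of the stability manifold \cite{Li}, where their convexity is proved in general. Shortening a complex without negative self-extensions by twists or tilts is the method of \cite{IU,BDL,HW} in other categories. The induction in Lemma \ref{stable} is the familiar one with reflection functors; compare \cite[Section 6]{BM}.

In arbitrary Picard rank, Fan, Lee and Li \cite{FLL} reduce the contractibility of $\Stab^\dagger(X)$ to the convexity of mass functions on a metric completion, and announce a proof of that convexity. Their criterion does not address invariance under autoequivalences. Ouchi \cite{Ou} shows that $\Stab^*(X)=\Stab(X)$, and reports proposed arguments for the general conjecture which are not included in his paper. We use neither work. Beyond the foundations of the theory, our inputs are Theorem \ref{cover} and Theorems \ref{deform} and \ref{geom} below. No result of \cite{BB} is assumed.

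\section{Preliminaries}\label{sec:prelim}

From now on $\rho(X)=1$, so that $\N(X)$ has signature $(2,1)$. Functions of Mukai vectors are applied to objects without comment.

\subsection*{Stability conditions}
We use the notation of \cite{Br1}. The largest and smallest phases in the Harder--Narasimhan (HN) filtration of $M$ are $\phi^\pm(M)$. Each $\P(\phi)$ is an abelian category of finite length, whose simple objects are the stable objects of phase $\phi$. The \emph{stable factors} of $M$ are the Jordan--H\"older factors of its HN factors. By a \emph{heart} we mean a category $\P((\phi-1,\phi])$; its nonzero objects have nonzero Mukai vector.

The topology of $\Stab(X)$ comes from a generalized metric which bounds $|\phi^\pm_\sigma(M)-\phi^\pm_\tau(M)|$ for all $M\neq0$. \emph{Rotation} by $\lambda\in\R$ multiplies $Z$ by $e^{i\pi\lambda}$ and adds $\lambda$ to all phases. We need Bridgeland's deformation theorem in the following form.

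\begin{thm}[{\cite[Proposition A.5, Lemma A.6]{BMS}; see also \cite{Ba}}]\label{deform}
Let $\sigma\in\Stab(X)$, and let $Q$ be a real quadratic form which is non-negative on the classes of $\sigma$-stable objects. Consider a path of central charges starting at $\pi(\sigma)$, on all of whose kernels $Q$ is negative definite. Then it lifts to a path in $\Stab(X)$ starting at $\sigma$.
\end{thm}

\subsection*{The geometric chamber}
Let $U(X)\subset\Stab^*(X)$ be the set where all skyscraper sheaves are stable of one phase. Let $\V$ be the set of $\beta+i\omega\in\NS(X)\otimes\C$ such that $\omega$ is ample and $(\exp(\beta+i\omega),\delta)\notin\R_{\le0}$ for all roots $\delta$ of positive rank.

\begin{thm}[{\cite[Sections 9--11]{Br2}}]\label{geom}
The set $U(X)$ is open, and homeomorphic to $\widetilde{\GL}{}_2^+(\R)\times\V$.
\end{thm}

A root $(r,D,s)$ with $r>0$ excludes exactly the points with $\beta=D/r$ and $r^2\omega^2\le2$. Increasing $\omega$ therefore deforms $\V$ into its convex subset $\{\omega^2>2\}$. Hence $U(X)$ is contractible.

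\subsection*{Mukai's inequality}
Put $e(M)=\dim\Hom^1(M,M)$. If $M$ lies in a heart, Serre duality gives
\begin{equation}\label{RR}
e(M)=v(M)^2+2\dim\End(M).
\end{equation}
In particular $e(M)$ is then even, and stable objects satisfy $v^2\ge-2$. The next lemma goes back to Mukai \cite{Mu}; see also \cite[Section 2]{HMS1}. We recall the proof, essentially as in \cite[Section 2]{BB}.

\begin{lemma}\label{mukai}
\textup{(a)} If $A\to M\to B$ is an exact triangle with $\Hom(A,B)=0$, then $e(A)+e(B)\le e(M)$.

\textup{(b)} In any stability condition, $\sum_Se(S)\le e(M)$, where $S$ runs over the isomorphism classes of stable factors of $M$.
\end{lemma}

\begin{proof}
(a) Since $\Hom^2(B,A)=\Hom(A,B)^*=0$, any $\alpha\in\Hom^1(A,A)$ and $\beta\in\Hom^1(B,B)$ extend to a morphism $(\alpha,\gamma,\beta)$ from the triangle to its shift. If $\gamma=0$, then $\alpha$ factors through a map $A\to B$ and $\beta$ through a map $A[1]\to B[1]$, so both vanish. Thus a subspace of $\Hom^1(M,M)$ surjects onto $\Hom^1(A,A)\oplus\Hom^1(B,B)$.

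(b) Let $S$ be a simple subobject of the first HN factor of $M$, and let $A$ be the largest subobject of that factor which is an iterated extension of copies of $S$. There are no nonzero maps from $A$ to the cone of $A\to M$. By (a) and induction on the number of stable factors, it suffices to show $e(S)\le e(A)$. If $e(S)\ne0$, then $v(S)^2\ge0$, so $v(A)^2\ge v(S)^2$, and \eqref{RR} applies.
\end{proof}

\begin{defn}
An object $M$ is \emph{small} if the sum in Lemma \ref{mukai}(b) is at most $2$ in every stability condition. Two objects $A,B$ of a heart form an \emph{orthogonal pair} if
\[\End(A)=\End(B)=\C,\quad\Hom(A,B)=\Hom(B,A)=0,\quad e(A)+e(B)\le2.\]
\end{defn}

Thus $\bigoplus M_i$ is small whenever $\sum e(M_i)\le2$, and $M\oplus M$ is small whenever $M$ is.

\subsection*{The disc}
Fix $\sigma=(Z,\P)\in\Stab^*(X)$. Splitting $\N(X)\otimes\R$ into the negative line $\ker Z$ and its orthogonal complement, we can write
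\[v^2=\|Z(v)\|^2-\theta(v)^2.\]
Here $\theta$ is a real linear form, unique up to sign, and $\|\cdot\|$ is the norm of some real inner product $\langle\cdot,\cdot\rangle$ on $\C$. Put
\[\DD=\{z\in\C:\|z\|<1\},\qquad p(v)=Z(v)/\theta(v),\qquad Z_z=Z-z\theta.\]
A nonzero vector with $v^2\le0$ has $\theta(v)\ne0$ and $p(v)\in\overline\DD$. We call the points $p(\delta)$, for roots $\delta$, the \emph{holes}. The kernel of $Z_z$ is the line on which $p=z$. So $Z_z\in P_0(X)$ if and only if $z$ lies in $\DD$ and is not a hole. Rotating $\sigma$, while keeping $\theta$, rotates this whole picture about $0$.

\begin{lemma}\label{finite}
Let $K\subset\DD$ be compact and $C>0$. Only finitely many $v\in\N(X)$ with $v^2\ge-2$ satisfy $\|Z_z(v)\|\le C$ for some $z\in K$. In particular, the holes do not accumulate in $\DD$.
\end{lemma}

\begin{proof}
We have $|\theta(v)|\le\|Z(v)\|+\sqrt2\le C+\|z\|\,|\theta(v)|+\sqrt2$. This bounds $\theta(v)$, and hence also $Z(v)$.
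\end{proof}

\begin{lemma}\label{sign}
Let $A,B$ be nonzero objects of a heart, with $v(A)^2,v(B)^2\le0$ and $\Hom(A,B)=\Hom(B,A)=0$. Then $\theta(A)\theta(B)<0$, unless $v(A)$ and $v(B)$ are isotropic and proportional. In particular, $\theta(A)\theta(B)<0$ for every orthogonal pair.
\end{lemma}

\begin{proof}
By Serre duality,
\[0\le\dim\Hom^1(A,B)=(v(A),v(B))=\theta(A)\theta(B)\bigl(\langle p(A),p(B)\rangle-1\bigr).\]
The last factor is negative unless $p(A)=p(B)\in\partial\DD$. For an orthogonal pair, \eqref{RR} shows that both squares are at most $0$ and that one of them is $-2$.
\end{proof}

\subsection*{Orthogonal pairs of equal phase}
A stable object $S$ with $e(S)=0$ is spherical. It defines an autoequivalence $\Tw_S$ \cite{ST}, with $\Tw_S(S)=S[-1]$ and exact triangles
\[\Hom^\bullet(S,N)\otimes S\to N\to\Tw_S(N),\qquad\Tw_S^{-1}(N)\to N\to\Hom^\bullet(N,S)^*\otimes S.\]

\begin{lemma}\label{stable}
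If $A,B\in\P(\phi)$ form an orthogonal pair, then both are stable.
\end{lemma}

\begin{proof}
We may assume $e(A)=0$, and use induction on the length of $A$ in $\P(\phi)$. The object $M=A\oplus B$ is small, so any two non-isomorphic stable factors of $M$ form an orthogonal pair. By Lemma \ref{sign}, $M$ has at most two stable factors up to isomorphism. Moreover $\End(M)=\C\times\C$, so a simple object which is both a quotient and a subobject of $M$ is isomorphic to $A$ or $B$.

Suppose that $A$ is simple. A simple subobject and a simple quotient of $B$ both differ from $A$. They are therefore isomorphic to each other, and hence to $B$. In the same way, if $B$ is simple then so is $A$.

Suppose then that neither is simple. As $\chi(A,A)=2$, some stable factor $S$ of $A$ has $\chi(S,A)>0$. Since $\chi(S,S')\le0$ for all simple $S'\not\cong S$, we have $\chi(S,S)>0$, so $S$ is spherical. It is not both a quotient and a subobject of $M$. If $\Hom(M,S)=0$, then $\Hom^2(S,M)=0$. The evaluation maps are injective because $S$ is simple, so for $N=A,B$ we obtain exact sequences in $\P(\phi)$
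\[0\to\Hom(S,N)\otimes S\to N\to\Tw_S(N)\to\Hom^1(S,N)\otimes S\to0.\]
If instead $\Hom(S,M)=0$, we obtain dually
\[0\to\Hom^1(N,S)^*\otimes S\to\Tw_S^{-1}(N)\to N\to\Hom(N,S)^*\otimes S\to0.\]
In either case the twisted objects form an orthogonal pair in $\P(\phi)$, their stable factors are among those of $M$, and the length of $A$ has dropped by $\chi(S,A)$. By induction both twisted objects are simple, so one of them is $S$. But then $A$ or $B$ is $S[\pm1]$, which does not lie in $\P(\phi)$.
\end{proof}

\section{Leaves}\label{sec:leaves}

A \emph{leaf} is a connected component of a fibre of the map $(Z,\P)\mapsto\Im Z$ on $\Stab^*(X)$. Keep the notation attached to $\sigma$ above. Let $I\subset\DD\cap\R$ be the largest open interval which contains $0$ and no hole. The path $(Z_t)_{t\in I}$ lifts to a path $\sigma_t$ in the leaf through $\sigma_0=\sigma$.

\subsection*{Convexity}
The following facts hold much more generally \cite[Section 2]{Li}. In our case the proofs are short.

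\begin{lemma}\label{leaf}
\textup{(a)} The map $\pi$ identifies each leaf with a convex set.

\textup{(b)} For $n\in\Z$, the subcategories $\P(\le n)$, $\P(>n)$, $\P(\ge n)$ and $\P(<n)$ are constant on each leaf.
\end{lemma}

\begin{proof}
(a) A central charge with imaginary part $\Im Z$ has real part $a\Re Z+b\Im Z-c\theta$ for unique $a,b,c\in\R$. If $a=0$, its kernel contains a vector of positive square. Otherwise its kernel is that of $Z_{c/a}$. So the leaf through $\sigma$ is a connected covering space of the convex set $\{a>0,\ c/a\in I\}$.

(b) Let $\sigma,\tau$ be points of a leaf at distance less than $\frac12$, and let $M\in\P_\sigma(\le1)$. Consider the triangle $A\to M\to B$ in which $A$ is the first HN factor of $M$ for $\tau$. Suppose that $\phi_\tau(A)>1$. Since $\phi_\tau(A)<\frac32$, we have $\Im Z(A)<0$. On the other hand $B[-1]\in\P_\tau(<\frac12)\subset\P_\sigma(\le1)$, so $A\in\P_\sigma((\frac12,1])$ and $\Im Z(A)\ge0$. This contradiction shows that $\P_\sigma(\le1)\subset\P_\tau(\le1)$. By symmetry, $\P(\le1)$ is locally constant. The dual argument applies to $\P(\ge1)$, and the rest follows by taking orthogonals and shifts.
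\end{proof}

\begin{lemma}\label{retract}
Let $Y\subset\Stab^*(X)$ be an open union of leaves, and let $V\subset Y$ be an open set meeting each of these leaves in a non-empty convex set. Then there is a homotopy $h_s\colon Y\to Y$ with $h_0=\mathrm{id}$, $h_1(Y)\subset V$, and $h_s(V)\subset V$ for all $s\in[0,1]$.
\end{lemma}

\begin{proof}
Let $\xi$ be a real linear form. If the segment from $\pi(\sigma)$ to $\pi(\sigma)+\xi$ lies in $P_0(X)$, write $\sigma+\xi$ for the endpoint of its lift starting at $\sigma$. This is defined and continuous on an open set of pairs $(\sigma,\xi)$. For each $\sigma\in Y$ the set $C_\sigma=\{\xi:\sigma+\xi\in V\}$ is non-empty and convex. The open sets $Y_\xi=\{\sigma\in Y:\xi\in C_\sigma\}$ therefore cover the metrizable space $Y$. If $(f_\xi)$ is a subordinate partition of unity, then $\xi(\sigma)=\sum f_\xi(\sigma)\,\xi$ lies in $C_\sigma$. Put $h_s(\sigma)=\sigma+s\,\xi(\sigma)$.
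\end{proof}

\subsection*{The end of a leaf}
The path $\sigma_t$ can stop inside $\DD$ only because a spherical object becomes massless.

\begin{lemma}\label{hole}
If $t_1=\sup I$ lies in $\DD$, then there is a nonzero $S\in\P(0)$ with $e(S)=0$ and $p(S)=t_1$.
\end{lemma}

\begin{proof}
The point $t_1$ is a hole. Choose $\eta>0$ such that $\{|z-t_1|<\eta\}$ lies in $\DD$ and contains no other hole, and choose $t\in I$ with $t>t_1-\eta$. The form
\[Q(v)=|Z_{t_1}(v)|^2-\eta^2\theta(v)^2\]
is negative exactly when $\theta(v)\neq0$ and $|p(v)-t_1|<\eta$. In particular it is negative definite on $\ker Z_u$ for $t\le u\le t_1$. This path of central charges has no lift to $\Stab^*(X)$, because $Z_{t_1}\notin P_0(X)$. By Theorem \ref{deform}, some $\sigma_t$-stable object $S$ has $Q(S)<0$. Then $p(S)\in\DD$, so $v(S)$ is a root, $e(S)=0$ and $p(S)=t_1$. As $\Im Z(S)=0$, a shift of $S$ lies in $\P_{\sigma_t}(0)=\P(0)$.
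\end{proof}

\section{Separating slopes}\label{sec:slopes}

We keep $\sigma$ and the path $\sigma_t$. By Lemma \ref{leaf}, neither the heart $\A=\P((0,1])$ nor its subcategory $\P((0,1))$ depends on $t$. Subobjects and quotients are taken in $\A$. For nonzero $M\in\P((0,1))$, the slope
\[\nu_t(M)=-\frac{\Re Z_t(M)}{\Im Z(M)}=\frac{t\,\theta(M)-\Re Z(M)}{\Im Z(M)}\]
is an affine function of $t\in\R$, whose derivative has the sign of $\theta(M)$. For $t\in I$, the largest slope of a subobject and the smallest slope of a quotient are the continuous functions $\nu_t^\pm(M)=-\cot(\pi\phi^\pm_{\sigma_t}(M))$. This section proves the following result.

\begin{prop}\label{key}
Let $F,G\in\P((0,1))$ be nonzero objects such that $F\oplus G$ is small and every nonzero morphism $G\to F$ is an isomorphism. Then for some $t\in I$, either $\nu_t^+(F)<\nu_t^-(G)$, or $F$ and $G$ are isomorphic and $\sigma_t$-stable.
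\end{prop}

\subsection*{Extremal pairs}
Assume in this subsection that $F,G$ satisfy the hypotheses but not the conclusion. For each $t\in I$ choose a $\sigma_t$-stable subobject $A_t$ of $F$ of slope $\nu_t^+(F)$, and a $\sigma_t$-stable quotient $B_t$ of $G$ of slope $\nu_t^-(G)$. Then $\nu_t(A_t)\ge\nu_t(B_t)$, and
\begin{equation}\label{vanish}
\Hom(B_u,A_t)=0\quad\text{for all }t,u\in I.
\end{equation}
Indeed, a nonzero map would make the composite $G\to B_u\to A_t\to F$ an isomorphism, so that $G\cong F=A_t$ would be $\sigma_t$-stable. In particular $A_t\not\cong B_t$, and stability gives $\Hom(A_t,B_t)=0$. Since $F\oplus G$ is small, $(A_t,B_t)$ is an orthogonal pair. By Lemma \ref{sign},
\begin{equation}\label{opposite}
\theta(A_t)\,\theta(B_t)<0,
\end{equation}
however $A_t$ and $B_t$ were chosen.

\begin{lemma}\label{constant}
The sign of $\theta(A_t)$ does not depend on $t$.
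\end{lemma}

\begin{proof}
Fix $u\in I$. By \eqref{opposite}, it suffices to show that $\theta(A_t)\theta(B_u)<0$ for $t$ near $u$. The imaginary parts of $Z_t(A_t)$ and $Z_t(B_t)$ lie between $0$ and $\Im Z(F\oplus G)$, and their slopes are continuous in $t$. By Lemma \ref{finite}, only finitely many classes $v(A_t),v(B_t)$ occur near $u$. For $t$ close enough to $u$, continuity therefore gives
\[\nu_u(A_t)=\nu_u^+(F),\qquad\nu_u(B_t)=\nu_u^-(G),\]
so $A_t$ and $B_t$ are $\sigma_u$-semistable.

If $\nu_u^+(F)>\nu_u^-(G)$, then $\Hom(A_t,B_u)=0$, and the classes of $A_t$ and $B_u$ are not proportional. The claim follows from \eqref{vanish} and Lemma \ref{sign}. If $\nu_u^+(F)=\nu_u^-(G)$, then Lemma \ref{stable}, applied to $(A_t,B_t)$, shows that $A_t$ is $\sigma_u$-stable. So $A_t$ is a possible choice of $A_u$, and the claim is \eqref{opposite}.
\end{proof}

Changing the sign of $\theta$ replaces $t$ by $-t$. We may thus assume that $\theta(A_t)<0<\theta(B_t)$ for all $t$. Put $t_1=\sup I$.

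\begin{lemma}\label{last}
There is an orthogonal pair $A,B\in\P((0,1))$ with $\theta(A)<0<\theta(B)$ and $\nu_{t_1}(A)\ge\nu_{t_1}(B)$.
\end{lemma}

\begin{proof}
For $0\le t<t_1$ we have
\[\nu_0^-(G)\le\nu_0(B_t)\le\nu_t(B_t)\le\nu_t(A_t)\le\nu_0(A_t)\le\nu_0^+(F).\]
So $Z(A_t)$ and $Z(B_t)$ are bounded. By Lemma \ref{finite}, some pair of classes $(v(A_t),v(B_t))$ occurs for $t$ arbitrarily close to $t_1$. Any of the corresponding pairs of objects will do.
\end{proof}

\subsection*{A triangle}
What remains is plane geometry in the disc; see Figure \ref{fig}.

\begin{figure}[ht]
\begin{tikzpicture}[scale=1.05]
\fill[black!10] (0,0)--(1.6,-1.3)--(0.9,1.7)--cycle;
\draw (0,0) circle (2.4);
\draw (-2.8,0)--(2.8,0);
\draw (0,0)--(1.6,-1.3)--(0.9,1.7)--cycle;
\draw[dashed] (1.95,0)--(0.9,1.7);
\draw[dashed] (1.95,0)--(0.7,0.3);
\fill (0,0) circle (1.3pt) node[below left]{$0$};
\fill (1.6,-1.3) circle (1.3pt) node[below left]{$a$};
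\fill (0.9,1.7) circle (1.3pt) node[above left]{$b$};
\fill (1.297,0) circle (1.3pt) node[below left]{$u$};
\fill (1.95,0) circle (1.3pt) node[below]{$t$};
\draw[fill=white] (0.7,0.3) circle (1.8pt) node[above]{$s$};
\node at (-1.3,1.3) {$\DD$};
\end{tikzpicture}
\caption{The triangle after a small rotation.}\label{fig}
\end{figure}

\begin{proof}[Proof of Proposition \ref{key}]
Suppose that the conclusion fails, and take $A,B$ as in Lemma \ref{last}. The points $a=p(A)$ and $b=p(B)$ lie in $\overline\DD$, and $\Im a<0<\Im b$. By strict convexity, the segment $[a,b]$ crosses the real axis at a point $u$ of the open disc $\DD$. Since
\begin{equation}\label{slope}
\nu_t(M)=\frac{t-\Re p(M)}{\Im p(M)}\quad\text{whenever }\theta(M)\ne0,
\end{equation}
we have
\begin{equation}\label{cross}
\nu_t(A)<\nu_t(B)\iff t>u.
\end{equation}
Hence $0<t_1\le u$. So $t_1$ lies in $\DD$, and is a hole. \emph{This already proves the proposition for every stability condition which has no hole on the real axis.}

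In general, let $S\in\P(0)$ be given by Lemma \ref{hole}. Then $\Hom(B,S)=0$, and $s=p(S)=t_1$ lies in the closed triangle with vertices $0,a,b$. Now rotate $\sigma$ by a small positive angle. The holes are countable and nonzero, so we can arrange that none of them is real afterwards. We keep the same notation for the rotated data. If the angle is small enough, then $A,B,S\in\P((0,1))$, we have $\Im s>0$, and $[a,b]$ still crosses the real axis at a point $u>0$, for which \eqref{cross} holds. Thus $s$ lies in the triangle with vertices $0,u,b$, and
\[s=\lambda b+(1-\lambda)u'\quad\text{with }0<\lambda\le1,\quad0\le u'\le u.\]

The object $A\oplus S\oplus B$ is small and $\Hom(B,A\oplus S)=0$. We may therefore apply the case already proved, with $A\oplus S$ and $B$ in place of $F$ and $G$. It yields $t$ such that
\[\nu_t(A)<\nu_t(B)\quad\text{and}\quad\nu_t(S)<\nu_t(B).\]
The first inequality says that $t>u$. But then \eqref{slope} gives
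\[\nu_t(S)=\nu_t(B)+\frac{(1-\lambda)(t-u')}{\lambda\Im b}\ge\nu_t(B),\]
contradicting the second.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Fix $x\in X$, and recall the sets $W_0\subset W_1\subset\cdots$ from the introduction. Their union is $\Stab^*(X)$, and $W_n$ is open for $n\ge1$. Note that $e(\O_x)=2$.

\subsection*{Stable skyscraper sheaves}
The next lemma is obtained in \cite[Section 6]{BB} from results on autoequivalences and on the boundary of $U(X)$. We argue directly.

\begin{lemma}\label{points}
We have $W_0=U(X)$. In particular, $W_0$ is open and contractible.
\end{lemma}

\begin{proof}
Let $\O_x$ be stable, of phase $1$ after a rotation. Put $\A=\P((0,1])$ and take $y\ne x$. For $k\in\Z$ consider the triangle $M'\to\O_y[k]\to M$ with $M'\in\P(>1)$ and $M\in\P(\le1)$. Since $\Hom^\bullet(\O_x,\O_y)=0$,
\[\Hom^i(\O_x,M)\cong\Hom^{i+1}(\O_x,M')\cong\Hom^{1-i}(M',\O_x)^*.\]
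The left side vanishes for $i<0$, and the right side for $i>0$. So the minimal free resolution of $M$ at $x$ has a single term, and $M\cong\O_X^{\oplus m}[2]$ near $x$. For $T=\O_X/\mathfrak m_x^j$ it follows that $\dim\Hom(T,M)=m\cdot\operatorname{length}(T)$. On the other hand, if $S$ is a stable factor of $M$, then $\Hom(T,S)$ is $\C$ when $S\cong\O_x$ and is zero otherwise. So $\dim\Hom(T,M)$ is bounded independently of $j$, and $m=0$. As $k$ was arbitrary, all cohomology objects of $\O_y$ with respect to $\A$ have rank zero.

A nonzero object $N\in\A$ of rank zero has $v(N)^2=c_1(N)^2\ge0$, so $e(N)\ge2$ by \eqref{RR}. By Lemma \ref{mukai}(a), $\O_y$ has only one nonzero cohomology object, say $\O_y[k]\in\A$. Since $Z(\O_y)=Z(\O_x)<0$, the integer $k$ is even and $\O_y[k]\in\P(1)$. Every stable $S\in\P(1)$ has rank $\chi(S,\O_x)\le0$. So the stable factors of $\O_y[k]$ all have rank zero, and by Lemma \ref{mukai}(b) they are all isomorphic. As $v(\O_y)$ is primitive, $\O_y$ is stable, and its phase is an odd integer.

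Finally, choose a stable object $S$ of nonzero rank, shifted so that the sheaf $\mathcal H^0(S)$ has positive rank. Then $\Hom(S,\O_y)\ne0$ for general $y$, and by semicontinuity for all $y\in X$. Stability and Serre duality give $\phi(S)<\phi(\O_y)<\phi(S)+2$. This interval contains only one odd integer, so all skyscraper sheaves have the same phase.
\end{proof}

\subsection*{Lowering the width}
We now combine Sections \ref{sec:leaves} and \ref{sec:slopes}.

\begin{prop}\label{step}
For every $n\ge0$, the inclusion $W_n\subset W_{n+1}$ is a homotopy equivalence.
\end{prop}

\begin{proof}
Let $Y\subset W_{n+1}$ be the open set where $\O_x\in\P((0,n+1))$. By Lemma \ref{leaf} it is a union of leaves. Let $L\subset Y$ be a leaf, with heart $\A$. We claim that $W_n\cap L$ is convex and non-empty. For nonzero $A,B\in\A$, the condition $\phi(A)<\phi(B)$ reads
\[\Re Z(A)\Im Z(B)>\Re Z(B)\Im Z(A),\]
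which is a linear inequality on $L$.

If $n=0$, then $W_0\cap L$ is defined by the inequalities $\phi(A)<\phi(\O_x)$ for the nonzero proper subobjects $A$ of $\O_x$ in $\A$. So it is convex. It is non-empty by Proposition \ref{key} with $F=G=\O_x$.

If $n\ge1$, let $F[n]$ and $G$ be the parts of the HN filtration of $\O_x$ with phases in $(n,n+1)$ and $(0,1)$ respectively. By Lemma \ref{leaf} they are constant on $L$. If one of them is zero, then $L\subset W_n$. Otherwise the width of $\O_x$ is $n+\phi^+(F)-\phi^-(G)$. Then $W_n\cap L$ is defined by the inequalities $\phi(A)<\phi(B)$, for nonzero subobjects $A$ of $F$ and nonzero quotients $B$ of $G$, so it is convex. Lemma \ref{mukai}(a) gives $e(F)+e(G)\le2$, so $F\oplus G$ is small. The cohomology of $\O_x$ with respect to $\A$ lies in degrees $-n,\dots,0$. Moreover $F=H_\A^{-n}(\O_x)$, and $G$ is a quotient of $H^0_\A(\O_x)$. Hence
\[\Hom(G,F)\subset\Hom\bigl(H_\A^0(\O_x),H_\A^{-n}(\O_x)\bigr)=\Hom(\O_x,\O_x[-n])=0.\]
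By Proposition \ref{key}, $W_n\cap L$ is non-empty. This proves the claim.

Rotation by $\frac s2\bigl(n+1-\phi^+(\O_x)-\phi^-(\O_x)\bigr)$, for $0\le s\le1$, deforms $W_{n+1}$ into $Y$ and preserves $W_n$. Follow it by the homotopy of Lemma \ref{retract} for $V=W_n\cap Y$. The result deforms $W_{n+1}$ into $W_n$, and maps $W_n$ into itself at all times. Its final map is therefore a homotopy inverse to the inclusion.
\end{proof}

\subsection*{End of the proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{points} and Proposition \ref{step}, $\Stab^*(X)$ is the increasing union of the contractible open sets $W_n$. Every compact subset lies in one of them, so $\Stab^*(X)$ is connected and all its homotopy groups vanish. Being a metrizable manifold, it is contractible by Whitehead's theorem.

In particular $\Stab^*(X)=\Stab^\dagger(X)$. So every autoequivalence preserves $\Stab^\dagger(X)$, and this component is the universal cover of $P_0^+(X)$. Theorem \ref{cover} now identifies $\Aut^0D(X)$ with $\pi_1(P_0^+(X))$, which gives the exact sequence.
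\end{proof}

\end{document}
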